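\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fB}{\mathfrak{B}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Mode stability of Kerr--anti-de Sitter black holes]{Mode stability of
Kerr--anti-de Sitter black holes under the Hawking--Reall bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 83C57; Secondary 34M35; 34B24; 35B35.}
\keywords{Teukolsky equation; Kerr--anti-de Sitter; Hawking--Reall bound; Mode stability.}

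\begin{abstract}
We consider the Teukolsky equations of spin $\pm2$ on Kerr--anti-de Sitter black
holes, with the boundary conditions that fix the conformal class of the metric at
infinity. Graf and Holzegel (Class. Quantum Grav. 2023) excluded modes of real
frequency under the Hawking--Reall bound, provided that the rotation parameter is
less than $1/20$ of the anti-de Sitter radius. We remove this restriction, and we
exclude growing modes as well. The main step writes the separation constant as a
weighted mean along two lines, one radial and one angular, and separates the two
means by an explicit number. As a result, no Kerr--anti-de Sitter black hole
satisfying the Hawking--Reall bound has a mode with $\Im\omega\geq0$.
\end{abstract}

\maketitle

\section{Introduction}

Let $0\leq a<1$ and $r_+>0$, and put
\begin{equation}\label{par}
b=1+a^2,\quad \Xi=1-a^2,\quad 2M=\frac{(r_+^2+a^2)(1+r_+^2)}{r_+},\quad
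\Delta_r=(r^2+a^2)(1+r^2)-2Mr .
\end{equation}
With $\Sigma=r^2+a^2\cos^2\vartheta$ and $\Delta_\vartheta=1-a^2\cos^2\vartheta$,
the Kerr--anti-de Sitter metric
\[
g=-\frac{\Delta_r}{\Sigma}\Big(dt-\frac{a\sin^2\vartheta}{\Xi}d\varphi\Big)^2
+\frac{\Sigma}{\Delta_r}dr^2+\frac{\Sigma}{\Delta_\vartheta}d\vartheta^2
+\frac{\Delta_\vartheta\sin^2\vartheta}{\Sigma}\Big(a\,dt-\frac{r^2+a^2}{\Xi}d\varphi\Big)^2
\]
solves $\operatorname{Ric}(g)=-3g$. The sign of $a$ and the size of the negative
cosmological constant are only normalizations. The black hole is subextremal if
$\Delta_r'(r_+)=3r_+^3+br_+-a^2/r_+$ is positive. Its event horizon $r=r_+$ is
generated by the Killing field $\partial_t+\Omega\partial_\varphi$, where
$\Omega=\Xi a/(r_+^2+a^2)$. This field is causal in the whole exterior exactly when
the \emph{Hawking--Reall bound}
\begin{equation}\label{HR}
a\leq r_+^2
\end{equation}
holds. Note that \eqref{HR} implies subextremality.

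Gravitational perturbations of $g$ are governed by two curvature components
$\alpha^{[\pm2]}$, which satisfy the Teukolsky equations \cite{Teu,Kha}. These
equations separate. Set $z=-\cos\vartheta$ and
\[
\alpha^{[+2]}=e^{-i\omega t+im\varphi}R_{2}(r)S(z),\qquad
\overline{\alpha^{[-2]}}=e^{-i\omega t+im\varphi}R_{-2}(r)S(z),\qquad m\in\mathbb Z .
\]
Then, with $K=\omega(r^2+a^2)-\Xi am$ and a separation constant $\lambda\in\C$,
\begin{equation}\label{Teuk}
\Delta_r^{-s}(\Delta_r^{s+1}R_s')'+\Big[\frac{K^2-isK\Delta_r'}{\Delta_r}+2isK'
+\frac{(s+1)(2s+1)}{6}\Delta_r''-\lambda\Big]R_s=0,\quad s=\pm2 .
\end{equation}
We work with $x=1/r\in[0,x_+)$, where $x_+=1/r_+$, and with
$f_\pm(x)=r\Delta_r^{\pm1}R_{\pm2}(r)$. Define $n=a\omega-\Xi m$ and
\begin{equation}\label{data}
\begin{gathered}
\Delta(x)=1+bx^2-2Mx^3+a^2x^4,\qquad \Theta(x)=i\omega+ianx^2,\qquad
\Gamma(x)=\int_0^x\frac{\Theta}{\Delta},\\
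D(z)=1-bz^2+a^2z^4,\qquad k(z)=n-a\omega z^2 .
\end{gathered}
\end{equation}
The radial equations \eqref{Teuk} become
\begin{equation}\tag{$E_\pm$}
(\Delta f_\pm')'=\Big[\frac{(\Theta\mp\Delta')^2}{\Delta}\pm4\Theta'
-\frac32\Delta''+\lambda\Big]f_\pm\quad\text{on }[0,x_+),
\end{equation}
and the angular equation is
\begin{equation}\label{ang}
(DS')'=\big[V(z;\omega)-\lambda\big]S\quad\text{on }(-1,1),\qquad
V(z;\omega)=\frac{(k-D')^2}{D}+4k'-\frac32D'' .
\end{equation}

Let $\Im\omega\geq0$. A \emph{mode} of frequency $\omega$ consists of
$m\in\mathbb Z$, $\lambda\in\C$, a solution $S\not\equiv0$ of \eqref{ang}, and
solutions $f_\pm$ of $(E_\pm)$, not both zero, such that
\begin{itemize}
\item[(M1)] $(1-z)^{-|m-2|/2}(1+z)^{-|m+2|/2}S$ is smooth on $[-1,1]$;
\item[(M2)] $\Delta e^{-\Gamma}f_+$ and $\Delta^{-1}e^{-\Gamma}f_-$ extend smoothly to $x=x_+$;
\item[(M3)] $f_+(0)=f_-(0)$ and $f_+'(0)=-f_-'(0)$.
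\end{itemize}
Conditions (M1) and (M2) express regularity on the axis and on the future event
horizon. Condition (M3) is the separated form of the boundary conditions that fix
the conformal class of the metric at infinity \cite{DS,HLSW,GH}. A mode is called
\emph{stationary} if $\omega=\omega_*:=m\Omega$.

For the Kerr metric, growing modes were excluded by Whiting \cite{Wh}, and real
modes by Shlapentokh-Rothman \cite{SR} and Andersson, Ma, Paganini and Whiting
\cite{AMPW}. See \cite{CT,Hi} for a positive cosmological constant. In the anti-de
Sitter case the answer is expected to depend on \eqref{HR}. Hawking and Reall
\cite{HR} observed that under this bound matter fields have a positive conserved
energy, which rules out superradiant growth. When \eqref{HR} fails, Dold \cite{Do}
constructed growing Klein--Gordon modes, and Green, Hollands, Ishibashi and Wald
\cite{GHIW} found gravitational perturbations of negative canonical energy. In the
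computations of \cite{CDHLS}, growing gravitational modes appear only where
\eqref{HR} fails.

The argument of Hawking and Reall does not apply to gravitational perturbations,
for which no manifestly positive energy is known when $a\neq0$. The best rigorous
results that we know of are due to Graf and Holzegel. In our normalization they
read as follows.

\begin{theoremA}[\cite{GH}]\label{thmA}
On a subextremal Kerr--anti-de Sitter black hole, every mode of real frequency is
stationary.
\end{theoremA}

\begin{theoremA}[\cite{GH}]\label{thmB}
If \eqref{HR} holds and $a<\frac1{20}$, then there are no stationary modes.
\end{theoremA}

Thus stationary modes remained possible for $\frac1{20}\leq a<1$. Moreover, Theorems
\ref{thmA} and \ref{thmB} concern real frequencies only. For $a=0$, growing modes are
excluded by the decay theorem of \cite{GH2}, but we are not aware of such a result
for $a\neq0$. We settle both questions in the whole Hawking--Reall range. The first
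result completes the picture on the real axis.

\begin{theorem}\label{main1}
Let $0\leq a<1$ and $a\leq r_+^2$. Then there are no modes with $\omega\in\R$. In
particular, there are no stationary modes.
\end{theorem}

The second result excludes exponential growth.

\begin{theorem}\label{main2}
Let $0\leq a<1$ and $a\leq r_+^2$. Then there are no modes with $\Im\omega>0$.
\end{theorem}

\begin{remark}
Equality is allowed in \eqref{HR}, and nothing is assumed about $m$ or about the
branch of the angular eigenvalue $\lambda$. The results quoted above indicate that
\eqref{HR} cannot be weakened. Our theorems concern modes of the Teukolsky system;
we make no claim about the decay of general solutions.
\end{remark}

The method comes from a paper of Chen and Song \cite{CS} on a different subject,
curvature equations on rectangular tori. There the solutions correspond to common
points of two spectral sets of a Fuchsian equation, and the intersection is found
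although one of the sets remains unknown. The decisive step
\cite[Theorem 5.2]{CS} integrates the equation against the conjugate of a solution
along two different lines. This exhibits one function of the accessory parameter as
a weighted mean on each line, and the two means turn out to lie on opposite sides of
an explicit constant.

The Teukolsky problem has the same shape. Apart from the mass term, the radial and
angular equations are one equation, read on the real $r$-axis and on the line
$r=iaz$. They share the accessory parameter $\lambda$, and a mode gives a common point
of their spectral sets. For a stationary mode we shall obtain
\begin{equation}\label{two}
\lambda-\omega^2<1-6a+a^2\ \text{ on the radial line},\qquad
\lambda-\omega^2\geq1-6a+a^2\ \text{ on the angular line}.
\end{equation}
The proof of Theorem \ref{thmB} also rests on an energy estimate. The new point is
an exact choice of weight on each line. Such a choice is needed because, in contrast
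with \cite{CS}, the potentials themselves are not separated, and because our
estimates have no slack in the limit $a,r_+\to1$; see Remark \ref{corner}.

For Theorem \ref{main2} we deform $a$ to $0$, an idea that goes back to Hartle and
Wilkins \cite{HW}. The difficulty is to prevent modes from arriving from infinity,
since stable trapping \cite{HS} leads one to expect high frequency modes extremely
close to the real axis. We avoid all estimates at trapping by a second device. The
angular mean of a hypothetical mode is a real quadratic polynomial in $\omega$.
After a suitable modification, we substitute this polynomial for $\lambda$ and count
the zeros of the resulting function of one variable.

Section \ref{s2} recalls the Teukolsky--Starobinsky transformation and introduces
the two spectral sets. Section \ref{s3} treats non-stationary real frequencies.
Section \ref{s4} proves \eqref{two} and Theorem \ref{main1}. Section \ref{s5}
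contains a high frequency lemma, and Section \ref{s6} proves Theorem \ref{main2}.
Theorems \ref{thmA} and \ref{thmB} are not used. From now on \eqref{HR} is assumed.

\section{Preliminaries: the Teukolsky--Starobinsky transformation}\label{s2}

\subsection{The transfer matrix}
In this subsection we write $\Theta=\theta+\eta x^2$ and regard
$(b,M,\theta,\eta,\lambda)$ in $(E_\pm)$ as free complex parameters. The radial
equations correspond to $\theta=i\omega$, $\eta=ian$. The angular equation
\eqref{ang} is $(E_+)$ with the parameters
\begin{equation}\label{angpar}
(-b,\ 0,\ n,\ -a\omega,\ -\lambda).
\end{equation}
Define $\cD_\pm f=\Delta e^{\pm\Gamma}(\Delta e^{\mp\Gamma}f)''''$ and
\begin{equation}\label{P}
\begin{aligned}
P_0&=8\theta^5+4(3\lambda-b)\theta^3-32\eta\theta^2
     +4(\lambda^2-b\lambda-6a^2)\theta-12(\lambda-b)\eta,\\
P_1&=8\theta^4+8\lambda\theta^2-20\eta\theta+\lambda^2-b^2-12a^2,\\
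P_2&=8\theta^3+4(\lambda+b)\theta-8\eta .
\end{aligned}
\end{equation}
The next lemma is a form of the classical Teukolsky--Starobinsky identities
\cite{TP,Ch}; see also \cite{DS,GH}.

\begin{lemma}\label{TS}
The operator $\cD_\pm$ maps solutions of $(E_\pm)$ to solutions of $(E_\mp)$. On
the Cauchy data $(f(0),f'(0))^T$, the operator $\cD_-$ acts by
\[
T=\begin{pmatrix}P_1+12M\theta&P_2\\ P_0&P_1-12M\theta\end{pmatrix},
\]
and $\cD_+$ acts by the adjugate matrix $\operatorname{adj}T$. In particular,
$\cD_-\cD_+=P_1^2-P_0P_2-144M^2\theta^2$ on solutions of $(E_+)$.
\end{lemma}

\begin{proof}
Let $f$ solve $(E_-)$ and put $U=\Delta e^{\Gamma}f$. Then
\[
\Delta U''-(\Delta'+2\Theta)U'+\big(\tfrac12\Delta''+3\Theta'-\lambda\big)U=0 .
\]
Differentiating $j$ times gives
\begin{equation}\label{Uj}
\begin{aligned}
&\Delta U^{(j+2)}+\big((j-1)\Delta'-2\Theta\big)U^{(j+1)}
+\Big(\frac{j^2-3j+1}{2}\Delta''+(3-2j)\Theta'-\lambda\Big)U^{(j)}\\
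&\qquad+j(j-4)\Big(\frac{j-2}{6}\Delta'''-\Theta''\Big)U^{(j-1)}
+a^2j(j-1)(j-4)(j-5)U^{(j-2)}=0 .
\end{aligned}
\end{equation}
For $j=4$ the second line vanishes, and the first line is $(E_+)$ for
$\Delta e^{-\Gamma}U''''=\cD_-f$.

Let $A=f(0)$, $B=f'(0)$ and $U_j=U^{(j)}(0)$. Then $U_0=A$ and $U_1=B+\theta A$,
and \eqref{Uj} at $x=0$ yields
\begin{equation}\label{rec}
\begin{aligned}
U_2&=2\theta U_1+(\lambda-b)U_0,\\
U_3&=2\theta U_2+(\lambda+b)U_1+6(M-\eta)U_0,\\
U_4&=2\theta U_3+(\lambda+b)U_2-8\eta U_1-12a^2U_0,\\
U_5&=2\theta U_4+(\lambda-b)U_3-6(M+\eta)U_2-12a^2U_1 .
\end{aligned}
\end{equation}
The Cauchy data of $\cD_-f$ are $(U_4,U_5-\theta U_4)^T$, which equals $T(A,B)^T$ by
\eqref{rec}. Finally, the change $\Theta\mapsto-\Theta$ interchanges $(E_+)$ with
$(E_-)$ and $\cD_+$ with $\cD_-$. It fixes $P_1$ and changes the signs of $P_0$,
$P_2$ and $M\theta$, so it turns $T$ into $\operatorname{adj}T$.
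\end{proof}

Expanding \eqref{P}, we find
\begin{equation}\label{B}
\begin{aligned}
\fB:=P_1^2-P_0P_2={}&(\lambda^2-b^2-12a^2)^2+144\theta^2\eta^2
-96(\lambda-b)(a^2\theta^2+\eta^2)\\
&+8\theta\eta\big[(\lambda-b)(5\lambda+b)+36a^2\big].
\end{aligned}
\end{equation}
For the radial parameters and for the angular parameters \eqref{angpar} alike, the
product $\theta\eta$ equals $-a\omega n$, and the third term of \eqref{B} equals
$96a^2(\lambda-b)(\omega^2+n^2)$. Hence \emph{$\fB$ has the same value
$\fB(\omega,\lambda)$ on both lines}. For $a=0$ this value is $(\lambda^2-1)^2$.

\subsection{The two spectral sets}
Fix $m$, and let $\theta=i\omega$ and $\eta=ian$ from now on.

The exponents of \eqref{ang} are $\pm|m-2|/2$ at $z=1$ and $\pm|m+2|/2$ at $z=-1$.
Let $\cG(\omega,\lambda)$ be the Wronskian at $z=0$ of the two normalized Frobenius
solutions with the nonnegative exponents. It is entire in $(\omega,\lambda)$, and it
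vanishes exactly when \eqref{ang} has a nonzero solution satisfying (M1).

Since $\Delta_r$ is convex and $\Delta_r'(r_+)>0$, we have $\Delta>0$ on $[0,x_+)$
and $\Delta'(x_+)<0$. Put
\[
\nu=\frac{2\Theta(x_+)}{\Delta'(x_+)}
=-\frac{2i(1+a^2x_+^2)}{|\Delta'(x_+)|}\,(\omega-\omega_*).
\]
Then $\Re\nu\geq0$ for $\Im\omega\geq0$, and $e^\Gamma$ is $(x_+-x)^{\nu/2}$ times a
nonvanishing analytic function. The exponents of $(E_-)$ at $x_+$ are
$\pm(1+\nu/2)$. We reserve the letter $f$ for the Frobenius solution
\[
f(x)=(x_+-x)^{1+\nu/2}\big(1+O(x_+-x)\big),\qquad A=f(0),\quad B=f'(0).
\]
Every bounded solution of $(E_-)$ is a multiple of $f$. Define
\begin{equation}\label{F}
\cF(\omega,\lambda)=(f\,\cD_-f)'(0)=P_0A^2+2P_1AB+P_2B^2 .
\end{equation}
The function $\cF$ is holomorphic near $\{\Im\omega\geq0\}\times\C$, and both $\cF$
and $\cG$ are jointly continuous in $(a,\omega,\lambda)$. The equation $\cF=0$
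encodes the two Robin conditions of Dias and Santos \cite{DS}. Set
\[
\sigma_1=\{(\omega,\lambda):\Im\omega\geq0,\ \cG=0\},\qquad
\sigma_2=\{(\omega,\lambda):\Im\omega\geq0,\ \cF=0\}.
\]

\begin{lemma}\label{mode}
Every mode satisfies $(\omega,\lambda)\in\sigma_1\cap\sigma_2$.
\end{lemma}

\begin{proof}
By (M1), $(\omega,\lambda)\in\sigma_1$. By (M2), $f_-$ is a multiple of $f$, and it
is not zero because of (M3). So we may take $f_-=f$, and then $f_+$ has Cauchy data
$\mathbf w=(A,-B)^T$. By (M2) again, $\cD_+f_+$ is $\Delta e^\Gamma$ times a smooth
function. It is therefore a bounded solution of $(E_-)$, hence a multiple of $f$.
With $\mathbf v=(A,B)^T$, this gives
\[
0=\det\big(\mathbf v,(\operatorname{adj}T)\mathbf w\big)
=\det(T\mathbf v,\mathbf w)=-\cF(\omega,\lambda).\qedhere
\]
\end{proof}

We also record the weighted mean on the angular line. From
$D=(1-z^2)(1-a^2z^2)$ and $D'+4z(1-a^2z^2)=2\Xi z$ we get
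\begin{equation}\label{V}
V(z;\omega)-\omega^2=V(z;0)-\frac{\Xi\,\big(\omega^2+2a(m+2z)\omega\big)}{1-a^2z^2},
\qquad V(z;0)\geq-\frac32D''\geq-12 .
\end{equation}
Let $(\omega,\lambda)\in\sigma_1$, and normalize $S$ by $\int_{-1}^1|S|^2=1$.
Multiplying \eqref{ang} by $\overline S$ and integrating, we obtain
\begin{equation}\label{Ray}
\lambda=\int_{-1}^1\big(D|S'|^2+V(z;\omega)|S|^2\big)\,dz=h_0+h_1\omega+h_2\omega^2 .
\end{equation}
By \eqref{V}, the numbers $h_j$, which depend on $S$, are real and satisfy
\begin{equation}\label{hj}
h_0\geq-12,\qquad |h_1|\leq a(2|m|+4),\qquad 0\leq h_2\leq a^2 .
\end{equation}
In particular, $\lambda$ is real if $\omega$ is real or if $a=0$.

\section{On the non-stationary real frequencies}\label{s3}

The two lemmas of this section contain Theorem \ref{thmA} in the range \eqref{HR},
and they follow the idea of \cite{GH}, which is to combine the
Teukolsky--Starobinsky identities with the boundary conditions. We give proofs
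because Lemma \ref{flux} will be applied to values of $\lambda$ that are not angular
eigenvalues.

\begin{lemma}\label{Bpos}
If $(\omega,\lambda)\in\sigma_1$ and $\omega\in\R$, then $\fB(\omega,\lambda)>0$.
\end{lemma}

\begin{proof}
We may take $S$ real. Let $\gamma(z)=\int_0^zk/D$. Then $e^\gamma$ is
$(1-z)^{m/2}(1+z)^{-m/2}$ times a positive analytic function on $[-1,1]$. Put
\[
v=De^{-\gamma}S,\qquad w=D^2e^{2\gamma}v'''' .
\]
Write $p^+=\max\{p,0\}$. By (M1), $v$ is analytic on $[-1,1]$ and vanishes to order
$(2\mp m)^+$ at $z=\pm1$. Consequently $w$ is analytic on $[-1,1]$ and vanishes to
order at least $(2\pm m)^+$ at $z=\pm1$. Since $(2-m)^++(2+m)^+\geq4$, all products
$v^{(j)}w^{(3-j)}$ vanish at $z=\pm1$. For the same reason $v$ has at least four
zeros, counted with multiplicity, so $v''''\not\equiv0$.

Lemma \ref{TS} with the parameters \eqref{angpar} gives $\fB S=De^{-\gamma}w''''$.
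Therefore
\[
\fB\int_{-1}^1S^2=\int_{-1}^1vw''''=\int_{-1}^1v''''w
=\int_{-1}^1D^2e^{2\gamma}(v'''')^2>0.\qedhere
\]
\end{proof}

\begin{lemma}\label{flux}
Let $(\omega,\lambda)\in\sigma_2\cap\R^2$ and $\fB(\omega,\lambda)>0$. Then
$\Re(\overline AB)=0$ and $\omega=\omega_*$.
\end{lemma}

\begin{proof}
Here $P_1$ is real, $P_0=ip_0$ and $P_2=ip_2$ with $p_0,p_2\in\R$. Writing $B=iB_1$,
we have
\[
0=\cF=i\big(p_0A^2+2P_1AB_1-p_2B_1^2\big).
\]
This real quadratic form has discriminant $P_1^2+p_0p_2=\fB>0$, so it is a product of
two nonzero real linear forms. Hence $(A,B_1)$ is a complex multiple of a real vector,
that is, $\Re(\overline AB)=0$.

It follows that $(A,-B)$ is parallel to $(\overline A,\overline B)$. Also, $\cF=0$
says that the Cauchy data of $\cD_-f$ are a multiple of $(A,-B)$. Since
$\overline\Theta=-\Theta$, the function $\overline f$ solves $(E_+)$. Thus $\cD_-f$
is a multiple of $\overline f$, and in particular it is bounded. On the other hand,
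$\Delta e^\Gamma f$ has the exponent $2+\nu$ at $x_+$, so for some $c\neq0$,
\[
\cD_-f=(x_+-x)^{-1+\nu/2}\big[c\,(\nu+2)(\nu+1)\nu(\nu-1)+O(x_+-x)\big].
\]
As $\nu$ is purely imaginary, this forces $\nu=0$.
\end{proof}

\section{Analysis on the two lines}\label{s4}

Throughout this section $\omega=\omega_*$. We prove the two inequalities in
\eqref{two}. On each line we use the classical ground state substitution, with an
explicit weight.

\subsection{The radial line}

\begin{theorem}\label{rad}
Let $\omega=\omega_*$ and $\lambda\in\R$. If $\Re(\overline AB)=0$, then
$\lambda-\omega^2<b-6a$.
\end{theorem}

\begin{proof}
Now $\Theta=i\omega(1-r_+^2x^2)$, and $f$ is analytic at $x_+$ with a simple zero.
Multiply $(E_-)$ by $\overline f$, integrate and take real parts. This gives
\begin{equation}\label{en}
0=-\Re(\overline AB)=\int_0^{x_+}\Delta|f'|^2+\Big(\frac{\Delta'^2}{\Delta}
-\frac32\Delta''-\frac{\omega^2(1-r_+^2x^2)^2}{\Delta}+\lambda\Big)|f|^2\,dx .
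\end{equation}
Using $2Mr_+=r_+^4+br_+^2+a^2$ and \eqref{HR}, we have on $[0,x_+]$
\begin{equation}\label{timelike}
\Delta-(1-r_+^2x^2)^2=x^2(1-r_+x)\Big(b+2r_+^2+\frac{r_+^4-a^2}{r_+}x\Big)\geq0 .
\end{equation}

Let $p(x)=(1-r_+x)^2(1+2r_+x)=1-3r_+^2x^2+2r_+^3x^3$ and $\phi=p/\Delta$. Then
$\phi>0$ on $[0,x_+)$, $\phi'(0)=0$, and $\phi$ has a simple zero at $x_+$. Comparing
coefficients, we find
\begin{equation}\label{N}
\Delta p''-\Delta'p'+\tfrac12\Delta''p=Np,\qquad
N(x)=\frac{b-6r_+^2+(2br_+-6M)x}{1+2r_+x}.
\end{equation}
Equivalently, $(\Delta\phi')'=(\Delta'^2/\Delta-\frac32\Delta''+N)\phi$. Since
$\Delta\phi'|f|^2/\phi$ vanishes at both endpoints, integration by parts yields
\[
\int_0^{x_+}\Delta|f'|^2+\Big(\frac{\Delta'^2}{\Delta}-\frac32\Delta''\Big)|f|^2\,dx
=\int_0^{x_+}\Delta\phi^2\Big|\Big(\frac f\phi\Big)'\Big|^2-N|f|^2\,dx .
\]
Inserting this and \eqref{timelike} into \eqref{en}, we obtain
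\begin{equation}\label{mean1}
\lambda-\omega^2\leq\frac{\int_0^{x_+}N|f|^2\,dx}{\int_0^{x_+}|f|^2\,dx}.
\end{equation}
By \eqref{HR} and $a<1$,
\[
N(0)=b-6r_+^2\leq b-6a,\qquad
N(x_+)=-3r_+^2-\frac{a^2}{r_+^2}\leq-2r_+^2-2a\leq-4a<b-6a .
\]
As $N$ is fractional linear, it is either constant or strictly monotone on
$[0,x_+]$. Hence $N<b-6a$ on $(0,x_+]$, and the theorem follows from \eqref{mean1}.
\end{proof}

\subsection{The angular line}

\begin{theorem}\label{angular}
If $\omega=\omega_*$ and $(\omega,\lambda)\in\sigma_1$, then
$\lambda-\omega^2\geq b-6a$.
\end{theorem}

\begin{proof}
Equation \eqref{ang} and condition (M1) are invariant under
$(m,\omega,z)\mapsto(-m,-\omega,-z)$, so we may assume $m\geq0$. By \eqref{HR},
\[
0\leq\omega=\frac{\Xi am}{r_+^2+a^2}\leq\omega_0:=(1-a)m .
\]
Put $G(z)=\Xi mz-2(1+a)(1-az^2)$. At the frequency $\omega_0$ we have
$k=-\omega_0(1+az^2)$ and $(1+a)\omega_0=\Xi m$. The three identities
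\begin{align*}
(1+az^2)^2-D&=(1+a)^2z^2,\\
(1+az^2)D'-4azD&=-2(1+a)^2z(1-az^2),\\
D'^2-4(1+a)^2(1-az^2)^2&=4D\big(4a^2z^2-(1+a)^2\big)
\end{align*}
then show that $V(z;\omega_0)-\omega_0^2=G^2/D-2a^2z^2-b-8a$. Together with
\eqref{V}, this gives
\begin{equation}\label{VG}
V(z;\omega)-\omega^2=\frac{G^2}{D}-2a^2z^2-b-8a+\mathcal E,
\end{equation}
where
\[
\mathcal E=\frac{\Xi\,(\omega_0-\omega)\big(\omega_0+\omega+2a(m+2z)\big)}{1-a^2z^2}.
\]

\textbf{Case 1.} $m\in\{0,1\}$. Then $\mathcal E\geq-2a(1-a)$. With $X=1-az^2$ and
$Y=(1-a)z$, we have $D=X^2-Y^2$ and $G=-(1+a)(2X-mY)$. Since
\[
(2X-mY)^2-(4-m^2)(X^2-Y^2)=(mX-2Y)^2\geq0,
\]
it follows that $G^2/D\geq3(1+a)^2$. So \eqref{VG} gives
$V-\omega^2\geq2b-4a>b-6a$, and we conclude by \eqref{Ray}.

\textbf{Case 2.} $m\geq2$. Then $\mathcal E\geq0$. Let
\[
G_1=G+h,\qquad h=a(1-z^2)(1-az).
\]
We have $S(-1)=0$. At $z=1$, either $m>2$ and $S(1)=0$, or $m=2$ and $G_1(1)=0$. Thus
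$G_1|S|^2$ vanishes at both endpoints, and expanding
$\int D|S'+G_1S/D|^2\geq0$ gives
\[
\int_{-1}^1D|S'|^2\,dz\geq\int_{-1}^1\Big(G_1'-\frac{G_1^2}{D}\Big)|S|^2\,dz .
\]
Now $G=\Xi(m-2)z-2(1+a)(1-z)(1+az)$ and $h/D=a/(1+az)$. Hence
\begin{align*}
G_1'+\frac{G^2-G_1^2}{D}-2a^2z^2
&=G'+h'-\frac{a(2G+h)}{1+az}-2a^2z^2\\
&=2b+2a+\frac{2a(1-a)(1-z)+\Xi(m-2)(1-az)}{1+az}.
\end{align*}
Combining this with \eqref{Ray} and \eqref{VG}, we arrive at
\begin{equation}\label{mean2}
\lambda-\omega^2\geq\int_{-1}^1\Big[b-6a
+(1-a)\frac{2a(1-z)+(1+a)(m-2)(1-az)}{1+az}\Big]|S|^2\,dz\geq b-6a .\qedhere
\end{equation}
\end{proof}

\begin{remark}\label{corner}
At the corner $a=r_+=1$ of the parameter range, the function $N$ in \eqref{mean1} is
identically $-4=b-6a$. The excess over $b-6a$ in \eqref{mean2} also carries the
factor $1-a$. The two bounds therefore meet at this corner.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main1}]
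By Lemma \ref{mode}, it is enough to show that
\begin{equation}\label{noreal}
\sigma_1\cap\sigma_2\ \text{ contains no point with }\omega\in\R .
\end{equation}
At such a point $\lambda$ is real by \eqref{Ray}, and $\fB>0$ by Lemma \ref{Bpos}.
Lemma \ref{flux} gives $\omega=\omega_*$ and $\Re(\overline AB)=0$. Then Theorems
\ref{rad} and \ref{angular} contradict each other.
\end{proof}

\section{On the behavior near $\omega=\infty$}\label{s5}

In the last two sections we fix $r_+$, $m$, and $a_0\in[0,1)$ with $a_0\leq r_+^2$.
We let $a$ vary in $[0,a_0]$, with $M$ given by \eqref{par}, so that \eqref{HR} always
holds. We also fix
\[
\varepsilon=\frac{1-a_0^2}{2(1+x_+^2)} .
\]

\begin{lemma}\label{WKB}
Consider a sequence of parameters $a\in[0,a_0]$, $\omega$ and
$\lambda=h_0+h_1\omega+h_2\omega^2$, with $h_0,h_1,h_2\in\R$ and $\Im\omega\geq0$.
Suppose that along the sequence
\[
|\omega|\to\infty,\qquad -C\leq h_0=o(|\omega|^2),\qquad |h_1|\leq C,\qquad
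0\leq h_2\leq a^2+\varepsilon .
\]
Then $\cF(\omega,\lambda)\neq0$ for all but finitely many terms.
\end{lemma}

\begin{proof}
All estimates below are uniform in $x$ and along the sequence. Write $(E_-)$ as
\[
\Delta(\Delta f')'=Qf,\qquad
Q=(\Theta+\Delta')^2+\Delta\big(\lambda-4\Theta'-\tfrac32\Delta''\big).
\]
Since $0\leq\Delta\leq(1+a^2x^2)(1+x^2)$ on $[0,x_+]$,
\[
\rho:=(1+a^2x^2)^2-h_2\Delta\geq(1+a^2x^2)\big(\Xi-\varepsilon(1+x^2)\big)
\geq\frac{1-a_0^2}{2}.
\]
Moreover, $Q/\theta^2-\rho\to0$ in $C^2[0,x_+]$. So $y=\theta\sqrt{Q/\theta^2}$ is
eventually well defined, with the principal square root.

\textbf{Step 1.} We prove that $\Re y\leq C'\Delta$ for some constant $C'$.

Let $\tilde\theta=(\Theta+\Delta')(x_+)/(1+a^2x_+^2)$. Then
$\tilde\theta=\theta+O(1)$ and $\Re\tilde\theta<0$. The polynomial
$\Theta+\Delta'-\tilde\theta(1+a^2x^2)$ is independent of $\omega$ and vanishes at
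$x_+$, so it is $O(\Delta)$. Hence
$Q=\tilde\theta^2\rho+h_0^+\Delta+O(|\omega|\Delta)$, and
\[
y=\tilde\theta\sqrt{\rho+h_0^+\Delta/\tilde\theta^2}+O(\Delta).
\]
For $0\leq\kappa\leq h_0^+\Delta$, the square of
$\tilde\theta(\rho+\kappa/\tilde\theta^2)^{1/2}$ is $\rho\tilde\theta^2+\kappa$, which
does not lie in $(-\infty,0]$. So the real part of this number never vanishes. It is
negative at $\kappa=0$, and therefore also at $\kappa=h_0^+\Delta$.

\textbf{Step 2.} We prove that $A\neq0$ and $B/A=\theta(\tau+o(1))$, where
$\tau=\sqrt{1-h_2}$.

This is the Liouville--Green approximation; cf.\ \cite[Chapter 6]{Ol}. Put
\[
I(x)=\int_0^x\frac{y}{\Delta},\qquad q=y^{1/2}\big(\Delta(y^{-1/2})'\big)'=O(1).
\]
By Step 1, $e^{2(I(\xi)-I(x))}=O(1)$ for $0\leq x\leq\xi<x_+$. The Volterra equation
\[
u(x)=1-\int_x^{x_+}\frac{e^{2(I(\xi)-I(x))}-1}{2y(\xi)}\,q(\xi)u(\xi)\,d\xi
\]
has a kernel of size $O(|\omega|^{-1})$. So it has a solution
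$u=1+O(|\omega|^{-1})$, and
\[
\Delta(x)u'(x)=\int_x^{x_+}\frac{y(x)}{y(\xi)}e^{2(I(\xi)-I(x))}q(\xi)u(\xi)\,d\xi=O(1).
\]
Differentiating once more shows that $y^{-1/2}e^{I}u$ solves $(E_-)$. This solution is
bounded, so it is a multiple of $f$. Thus $A\neq0$ and $B/A=y(0)+O(1)$. Since
$\rho(0)=\tau^2$, the claim follows.

\textbf{Step 3.} We have $\lambda/\theta^2=\tau^2-1+o(1)$ and $\eta=O(|\theta|)$. By
\eqref{P} and \eqref{F},
\[
\frac{\cF}{\theta^5A^2}=4\tau^2(\tau^2+1)+2\tau(\tau^4+6\tau^2+1)+4(\tau^2+1)\tau^2+o(1)
=2\tau(1+\tau)^4+o(1).
\]
As $\tau^2\geq(1-a_0^2)/2$, this is eventually nonzero.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{s6}

We begin with a case in which there is an energy identity. It uses Chandrasekhar's
transformation to the Regge--Wheeler equation \cite{Ch}; compare \cite{GH2}.

\begin{lemma}\label{base}
Let $a=0$ and $\lambda>\max\{1,6Mx_+\}$. Then $\cF(\omega,\lambda)\neq0$ for
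$\Im\omega>0$.
\end{lemma}

\begin{proof}
Here $b=1$ and $\Theta=\theta$. Let $U=\Delta e^\Gamma f$ and $\Psi=e^{-\Gamma}U''$.
By \eqref{Uj} with $j=2$,
\begin{equation}\label{RW}
(\Delta\Psi')'=\Big(\frac{\theta^2}{\Delta}+\lambda+1-6Mx\Big)\Psi .
\end{equation}
Near $x_+$, the function $\Psi$ is $(x_+-x)^{\nu/2}$ times a nonvanishing analytic
function, and $\Re\nu>0$. From \eqref{rec},
\begin{align*}
\Psi(0)&=2\theta B+(2\theta^2+\lambda-1)A,\\
\Psi'(0)-6MA&=(2\theta^2+\lambda+1)B+2\theta(\theta^2+\lambda)A .
\end{align*}
Comparison with \eqref{P} and \eqref{F} shows that $\cF=2\Psi(0)(\Psi'(0)-6MA)$.

Suppose $\cF=0$. If the second factor vanishes, the last two formulas give
$(2\theta^2+\lambda+1)\Psi(0)=(\lambda^2-1)A$. So, whichever factor vanishes,
\[
\Psi'(0)\overline{\Psi(0)}=\frac{6M(2\theta^2+\lambda+1)}{\lambda^2-1}|\Psi(0)|^2 .
\]
Multiplying \eqref{RW} by $\overline\Psi$ and integrating, we get
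\[
\omega^2\Big(\int_0^{x_+}\frac{|\Psi|^2}{\Delta}+\frac{12M|\Psi(0)|^2}{\lambda^2-1}\Big)
=\int_0^{x_+}\big(\Delta|\Psi'|^2+(\lambda+1-6Mx)|\Psi|^2\big)
+\frac{6M|\Psi(0)|^2}{\lambda-1}.
\]
Thus $\omega^2>0$, which is impossible for $\Im\omega>0$.
\end{proof}

Next we replace the angular eigenvalue by a real polynomial
$\ell(w)=h_0+h_1w+h_2w^2$. We call the pair $(a,\ell)$ \emph{admissible} if
\[
0\leq h_2\leq a^2+\varepsilon,\qquad \fB(w,\ell(w))>0\ \text{ for all }w\in\R,\qquad
\ell(\omega_*)\geq\omega_*^2+b-6a .
\]

\begin{lemma}\label{poly}
The following statements hold.
\begin{itemize}
\item[(1)] If $a=0$ and $\lambda>1$, then $\cF(w,\lambda)\neq0$ for $\Im w>0$.
\item[(2)] For each $\delta\in(0,\varepsilon]$ there is $C_\delta$ with the following
property. If $a\in[0,a_0]$, $h_2\leq a^2+\varepsilon$ and
$\ell(w)\geq\delta w^2+C_\delta$ on $\R$, then $\cF(w,\ell(w))\neq0$ for $\Im w>0$.
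\end{itemize}
\end{lemma}

\begin{proof}
For an admissible pair, the function $w\mapsto\cF(w,\ell(w))$ has no real zeros, by
Lemma \ref{flux} and Theorem \ref{rad}. Along a compact path of admissible pairs, its
zeros in $\Im w\geq0$ stay bounded, by Lemma \ref{WKB}. By the argument principle,
the number of zeros in $\Im w>0$ is constant along such a path.

When $a=0$, we have $\omega_*=0$ and $\fB=(\lambda^2-1)^2$. So $(0,\ell)$ is admissible
whenever $0\leq h_2\leq\varepsilon$ and $\ell>1$ on $\R$. These polynomials form a
convex set that contains all large constants. By Lemma \ref{base}, none of them
produces a zero. This proves (1).

For (2), let $w\in\R$ and $\lambda\geq\delta w^2+1$. Then $\theta$ and $\eta$ are
$O(\lambda^{1/2})$, so \eqref{B} gives $\fB=\lambda^4+O(\lambda^3)$, with a constant
that depends only on $\delta$ and $m$. Also, $|\omega_*|\leq|m|$. Hence we can choose
$C_\delta>1$ so that all pairs described in (2) are admissible. Given such a pair,
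deform $\ell$ linearly to $\delta w^2+C_\delta$, and then decrease $a$ to $0$. This
path consists of pairs as in (2), and it ends in the convex set above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $a_0$ be the rotation parameter of the given black hole, and let
\[
Z=\{(a,\omega,\lambda):a\in[0,a_0],\ (\omega,\lambda)\in\sigma_1\cap\sigma_2
\text{ for this }a\}.
\]
By Lemma \ref{mode}, it is enough to show that $Z$ is empty. The set $Z$ is closed,
and $\Im\omega>0$ on $Z$ by \eqref{noreal}.

\textbf{Step 1.} We prove that $Z$ is compact.

Suppose that $(a_j,\omega_j,\lambda_j)\in Z$ tends to infinity. By \eqref{Ray},
\[
\lambda_j=h_{0,j}+h_{1,j}\omega_j+h_{2,j}\omega_j^2,
\]
with coefficients satisfying \eqref{hj}. By Lemma \ref{WKB}, there is no subsequence
along which $|\omega_j|\to\infty$ and $h_{0,j}=o(|\omega_j|^2)$. After passing to a
subsequence, we therefore have
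\[
h_{0,j}\to+\infty,\qquad h_{0,j}\geq c|\omega_j|^2\quad\text{for some }c>0 .
\]
Consider the real polynomial
\[
\ell_j(w)=h_{0,j}+h_{1,j}w+h_{2,j}w^2+\varepsilon(w-\omega_j)(w-\overline{\omega_j}).
\]
Its leading coefficient is at most $a_j^2+\varepsilon$, and
$\ell_j(\omega_j)=\lambda_j$. Let $\delta=\min\{\varepsilon/4,c/8\}$. For real $w$ we
have $w^2\leq2|w-\omega_j|^2+2|\omega_j|^2$, and so
\begin{align*}
\ell_j(w)&\geq\frac{h_{0,j}}2+\frac c2|\omega_j|^2+\varepsilon|w-\omega_j|^2-(2|m|+4)|w|\\
&\geq\frac{h_{0,j}}2+2\delta w^2-(2|m|+4)|w|
\geq\delta w^2+\frac{h_{0,j}}2-\frac{(|m|+2)^2}{\delta}.
\end{align*}
For large $j$, Lemma \ref{poly}(2) now gives
$\cF(\omega_j,\lambda_j)=\cF(\omega_j,\ell_j(\omega_j))\neq0$. This contradicts
$(\omega_j,\lambda_j)\in\sigma_2$.

\textbf{Step 2.} We prove that the projection $\pi(Z)$ of $Z$ to $[0,a_0]$ is open and
closed.

It is closed by Step 1. For $a\in\pi(Z)$, the fiber of $Z$ over $a$ is a compact
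analytic subset of $\{\Im\omega>0\}\times\C$, hence finite. An isolated zero of the
holomorphic map $(\cF,\cG)$ has positive local degree, so it persists under small
changes of $a$. Thus $\pi(Z)$ is open in $[0,a_0]$.

\textbf{Step 3.} We prove that $0\notin\pi(Z)$.

For $a=0$, equation \eqref{ang} does not depend on $\omega$. So
$(\omega,\lambda)\in\sigma_1$ implies $(0,\lambda)\in\sigma_1$. Theorem \ref{angular}
and Lemma \ref{Bpos} then give $\lambda\geq1$ and $(\lambda^2-1)^2>0$, that is,
$\lambda>1$. By Lemma \ref{poly}(1), $(\omega,\lambda)\notin\sigma_2$ for
$\Im\omega>0$.

Since $[0,a_0]$ is connected, Steps 2 and 3 show that $Z=\emptyset$.
\end{proof}

\end{document}
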